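# The Dyson equation with unbounded solutions: edges, cusps and other zeros of the density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Dyson equation $-m(z)^{-1}=z-a+S[m(z)]$ on a finite von Neumann algebra, assuming only that $S$ is flat. We require neither symmetry of $S$ nor boundedness of $m$, and we determine the leading behaviour of $m$ at every zero of the density of states. An endpoint of a gap is a square root edge if and only if $m$ is locally bounded in $L^3$. Any other zero in the support is a cubic root cusp if and only if $m$ is locally bounded in $L^4$. The edge–cusp classification of Alt, Erdős and Krüger therefore holds under an $L^4$-bound, and we show that it fails under every weaker moment bound. We also bound the number of singularities by the square of the $L^4$-norm, which is the optimal order.

## 1 Introduction

The eigenvalue density of a large Hermitian random matrix with weakly correlated entries and the law of an operator-valued semicircular element are both computed from the *Dyson equation*
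$$-m(z)^{-1}=z-a+S[m(z)],\qquad \operatorname{Im}m(z)>0. \tag{1.1}$$
The unknown takes values in a von Neumann algebra with a tracial state $\langle\cdot\rangle$, and $z$ ranges over the upper half-plane $\mathbb H$. The probability measure $\rho$ with Stieltjes transform $\langle m\rangle$ is the *density of states*. The way in which $\rho$ vanishes decides which local eigenvalue statistics appear [5, 8].

Alt, Erdős and Krüger [4, Theorem 2.5] proved that $\rho$ has locally finitely many bands, and that it vanishes in its support only at square root edges and cubic root cusps. They assume that $S$ is flat, that $S$ is symmetric, and that $m$ extends norm-continuously to the real interval considered. The last hypothesis concerns the unknown solution. It does not follow from the other two, and the conclusion can fail without it [15].

In this paper we assume flatness alone and prove three results.

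* We give necessary and sufficient conditions for an edge and for a cusp (Theorem 2.3). The classification of [4], including its error terms, is a special case.
* We bound the number of singularities by $2+C\sup\|m\|_4^2$, which has the optimal order (Theorem 2.4).
* We describe every zero, whether or not it is an edge or a cusp, through one explicit scalar measure (Theorem 2.5).

The classification was first obtained for commutative algebras in [1, 2]. For matrices, regularity was studied in [3] and regular edges in [5]. Huang, Su and Xu [12] recently classified the singularities of bounded solutions of finite vector equations with irreducible symmetric or non-backtracking $S$. The blow-up of the density for certain non-flat finite-dimensional equations is analysed in [13, 14].

For unbounded $m$, the closest results concern $S=t\langle\cdot\rangle$, where $\rho$ is a free convolution with a semicircle law [6]. In this case Lee and Schnelli [15] studied edges with superlinear decay. Claeys, Kuijlaars, Liechty and Wang [7] found the subcritical and critical behaviour when the law of $a$ has a density with an analytic zero of order $2k$ or $2k+\frac12$. The distinction between these two regimes, and the role of the third and fourth inverse moments, already appear there. Our results need no regularity of $a$ and cover all flat $S$.

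The proof in [4] expands (1.1) to third order around a singular point. For unbounded $m$ the coefficients of this expansion may be infinite. We instead split off a scalar semicircular component, a device familiar from universality proofs such as [8], and use Biane's description of the resulting subordination function [6]. The main new step is a two-sided comparison between the distribution of $|m(z)|$ and that of a scalar resolvent.

## 2 Main results

Let $\mathcal A$ be a von Neumann algebra with a faithful normal tracial state $\langle\cdot\rangle$. We write $L^p$ for its completion in the norm $\|x\|_p=\langle|x|^p\rangle^{1/p}$, and $L^\infty=\mathcal A$. Products are taken in the $*$-algebra of affiliated operators, and scalars are identified with multiples of the unit.

A pair consisting of $a=a^*\in\mathcal A$ and a linear map $S:\mathcal A\to\mathcal A$ is *flat* if there are $c_1,c_2,c_3>0$ such that
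$$c_1\langle x\rangle\le S[x]\le c_2\langle x\rangle\quad\text{for all }x\ge0,\qquad \|a\|\le c_3. \tag{2.1}$$
Then $\|S[x]\|\le2c_2\|x\|_1$, so $S$ extends to a map $L^1\to\mathcal A$. The adjoint, defined by $\langle S^*[x]x'\rangle=\langle xS[x']\rangle$, has the same properties. We do not assume $S=S^*$.

**Convention 2.1 (Comparison relations).** The constants in $\lesssim$ and $\sim$ depend only on $c_1,c_2,c_3$. Those in $\asymp$, $O(\cdot)$ and $o(\cdot)$ may also depend on the pair and on the point considered.

**Proposition 2.2 (Boundary values).** *Let $(a,S)$ be flat.*

*(i) The measure $\rho$ has a continuous, compactly supported density. The solution extends to an $L^1$-continuous function on $\overline{\mathbb H}=\mathbb H\cup\mathbb R$. It satisfies $\|m\|_2\lesssim1$ and $m^{-1}=a-z-S[m]$ there.*

*(ii) Let $\rho(\tau_0)=0$. Then $m_0:=m(\tau_0)$ is self-adjoint, and the map $T[x]:=S[m_0xm_0]$ on $\mathcal A$ has spectral radius at most one. Equality holds if and only if $\int\rho(\tau)(\tau-\tau_0)^{-2}d\tau=\infty$. We then call $\tau_0$* critical, *and otherwise* subcritical.

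*(iii) There are unique $b,l\in\mathcal A$ such that*
$$\begin{aligned}&b=1+S[m_0bm_0],\quad l=1+S^*[m_0lm_0]&&\text{(subcritical case)},\\ &b=S[m_0bm_0],\quad l=S^*[m_0lm_0],\quad\langle bm_0^2\rangle=\langle lm_0^2\rangle=1&&\text{(critical case)}.\end{aligned}$$
*Both are positive and invertible.*

At a zero $\tau_0$ we put
$$v_0:=m_0bm_0,\qquad\text{and}\qquad \sigma:=\langle l\,m_0bm_0bm_0\rangle\ \text{ if }m_0\in L^3.$$
A *gap* is a component of $\mathbb R\setminus\operatorname{supp}\rho$. We call $\tau_0$ a *left edge* if it is the right endpoint of a gap and $\rho(\tau_0+\omega)/\omega^{1/2}$ has a limit in $(0,\infty)$ as $\omega\downarrow0$. We call it a *cusp* if $\rho(\tau_0+\omega)/|\omega|^{1/3}$ has a limit in $(0,\infty)$ as $\omega\to0$. Right edges reduce to left edges by the reflection $a\mapsto-a$, $m(z)\mapsto-m(-\bar z)^*$.

The following is our main theorem.

**Theorem 2.3 (Characterization of edges and cusps).** *Let $(a,S)$ be flat, $\tau_0\in\operatorname{supp}\rho$ and $\rho(\tau_0)=0$.*

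*(i) The following are equivalent.*

* *(E1) $\tau_0$ is a left edge.*
* *(E2) $\tau_0$ is the right endpoint of a gap, and $\|m(\tau)\|_3$ is bounded for real $\tau$ near $\tau_0$.*
* *(E3) $\tau_0$ is critical, $m_0$ lies in $L^3$ and is bounded from below, and $\sigma>0$.*

*In this case $\pi\rho(\tau_0+\omega)=(\omega/\sigma)^{1/2}(1+o(1))$ as $\omega\downarrow0$.*

*(ii) The following are equivalent.*

* *(C1) $\tau_0$ is a cusp.*
* *(C2) $\tau_0$ is not an endpoint of a gap, and $\|m(\tau)\|_4$ is bounded for real $\tau$ near $\tau_0$.*
* *(C3) $\tau_0$ is critical, $m_0\in L^4$, and $\sigma=0$.*

*(iii) If $m_0\in\mathcal A$, then $\tau_0$ is an edge or a cusp. Moreover, $m(\tau_0+\omega)$ is a norm-convergent power series in $\omega^\gamma$ near zero, with $\gamma=1/2$ or $\gamma=1/3$, respectively. For some $c>0$ and $\tau_0+\omega\in\operatorname{supp}\rho$ we have, in norm,*
$$\operatorname{Im}m(\tau_0+\omega)=c\,v_0|\omega|^\gamma+O(|\omega|^{2\gamma}).$$

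Part (iii) gives the expansions of [4, Theorem 2.5] without symmetry of $S$, and needs boundedness at the single point $\tau_0$ only.

**Theorem 2.4 (Number of singularities).** *For every flat pair,*
$$\sum_{\tau\text{ cusp}}\|m(\tau)\|_4^{-2}+\sum_{(\tau_-,\tau_+)}\min_\pm\|m(\tau_\pm)\|_4^{-2}\lesssim1, \tag{2.2}$$
*where the second sum runs over the bounded gaps with two critical endpoints.*

*If $I$ is an open interval and $\Lambda:=\sup_{\tau\in I}\|m(\tau)\|_4<\infty$, then every zero of $\rho$ in $I\cap\operatorname{supp}\rho$ is an edge or a cusp. There are at most $2+C\Lambda^2$ such zeros, with $C\sim1$. In particular, $I\cap\operatorname{supp}\rho$ is a finite union of nondegenerate intervals.*

For $\mathcal A=\mathbb C^{n\times n}$ we have $\|m\|_4^2\le\sqrt n\,\|m\|_2^2$. Hence a flat matrix Dyson equation has $\lesssim\sqrt n$ bands. The bound in [4, Proposition 2.6], which does not need flatness, is $n$.

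To describe an arbitrary zero, we define
$$y:=b^{-1/2}m_0^{-1}b^{-1/2}\in\mathcal A,\qquad \mu(J):=\langle l\,b^{-1/2}\mathbf 1_J(y)\,b^{-1/2}\rangle .$$
The measure $\mu$ is comparable to the spectral distribution of $y$. Thus $\int|x|^{-p}d\mu<\infty$ exactly when $m_0\in L^p$, and $\sigma=\int x^{-3}d\mu$.

**Theorem 2.5 (Shape at an arbitrary zero).** *Let $(a,S)$ be flat and $\rho(\tau_0)=0$. The following expansions of $m$ hold in $L^1$ as $\omega\to0$ in $\overline{\mathbb H}$.*

*(i) If $\tau_0$ is subcritical, then $m(\tau_0+\omega)=m_0+\omega(v_0+o(1))$. If $\varphi\ge0$ is continuous with compact support in a bounded open set $U\subset\mathbb R$, then*
$$\int\varphi(x/r)\rho(\tau_0+x)\,dx=\int\varphi(x/r)\mu(dx)+o(1)\,\mu(rU),\qquad r\downarrow0. \tag{2.3}$$

*(ii) If $\tau_0$ is critical, then for $\omega\in\mathbb H$ the shape equation*
$$\omega+\Theta^2\,\Gamma(\Theta)=0,\qquad\Gamma(\theta):=\int\frac{\mu(dx)}{x^2(x-\theta)}, \tag{2.4}$$
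*has a unique solution $\Theta(\omega)\in\mathbb H$, which extends continuously to $\overline{\mathbb H}$. There is $\kappa>0$, equal to one unless $\tau_0$ is a cusp, such that*
$$m(\tau_0+\omega)=m_0+\kappa\,\Theta(\omega)(v_0+o(1)).$$
*For real $\omega$ we also have $\operatorname{Im}m(\tau_0+\omega)=\pi\rho(\tau_0+\omega)(v_0+o(1))$.*

Equation (2.4) takes the place of the cubic equation of [4]. Theorem 2.5 concerns the leading order at a fixed zero. We do not address the uniform expansions at small positive minima given in [4, Theorem 7.1].

**Corollary 2.6 (Power law tails).** *Let $\rho(\tau_0)=0$, and suppose that $\langle\mathbf 1(|m_0|>s)\rangle\asymp s^{-p}$ for large $s$, where $p\in(2,\infty)\setminus\{3,4\}$. Then $\rho((\tau_0-r,\tau_0+r))\asymp r^{1+\gamma}$ for small $r$, with*
$$\gamma=\begin{cases}p-1&\text{if $\tau_0$ is subcritical},\\ 1/2&\text{if $\tau_0$ is critical, $p>3$ and $\sigma\ne0$},\\ \max\{1/(p-1),\,1/3\}&\text{otherwise.}\end{cases}$$

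### 2.1 Examples

The following examples show that the results are sharp. They are constructed in Section 8.

**Proposition 2.7 (Optimality).**

*(a) Every $\gamma\in[1/3,\infty)\setminus\{1\}$ occurs in Corollary 2.6.*

*(b) Let $\Psi\ge0$ be increasing with $\Psi(s)=o(s^4)$ as $s\to\infty$. There is a flat pair with $\sup_z\langle\Psi(|m(z)|)\rangle<\infty$ that has infinitely many bands, and a zero in $\operatorname{supp}\rho$ which is neither an edge nor a cusp.*

*(c) For every $N$ there is a flat pair on $\mathbb C^{n\times n}$, $n=16N^2$, with $c_1=c_2=1$, $c_3=3$, $\sup_z\|m(z)\|_4^2\le4N$ and at least $N$ bands.*

*(d) If either inequality for $S$ in (2.1) is dropped, the classification can fail even for symmetric, positivity-preserving $S$ and norm-continuous $m$.*

### 2.2 Main ideas of the proofs

**Subordination.** After rescaling, $\widehat S=S-\langle\cdot\rangle$ is still flat. Let $\widehat m$ and $\nu$ be its solution and density of states. Then $m(z)=\widehat m(\zeta)$ with $\zeta=z+\langle m(z)\rangle$, and $\zeta$ solves an exact scalar equation involving $\nu$.

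**Returning from $\nu$ to $m$.** The measure $\nu$ is not explicit. We show that $|m(z)|$ has, up to constants, the same distribution as $|x-\zeta|^{-1}$ under $\nu$. At a critical zero we then show that $\nu$ can be replaced by $\mu$ to leading order.

**Counting.** We integrate the derivative of the cube of a Cauchy transform against $\nu$. The integrand has a fixed sign, and criticality cancels the lower order terms.

## 3 The solution up to the real axis

Existence, uniqueness and holomorphy of $m$ hold for every positivity-preserving $S$ [11]. The imaginary part of (1.1) gives
$$\operatorname{Im}m=m^*Wm,\qquad W:=\operatorname{Im}z+S[\operatorname{Im}m]. \tag{3.1}$$
Hence $\|m\|\le1/\operatorname{Im}z$, and $i\eta\,m(i\eta)\to-1$ as $\eta\to\infty$. By [4, Lemma 3.1], a holomorphic function with positive imaginary part and this normalization is the Stieltjes transform of a positive $\mathcal A$-valued measure $v$ with $v(\mathbb R)=1$. With the notation
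$$e_z(x):=(x-z)^{-1},\qquad v(f):=\int f\,dv,$$
we have $m(z)=v(e_z)$ and $\rho=\langle v\rangle$.

For $|z|\ge c_3+3\sqrt{c_2}$, the map $x\mapsto-(z-a+S[x])^{-1}$ is a contraction of the ball of radius $c_2^{-1/2}$. Its fixed point is holomorphic, continues $m$, and is self-adjoint for real $z$. Thus $\operatorname{supp}\rho\subset\{|\tau|\le c_3+3\sqrt{c_2}\}$.

Positivity of $v$ gives the Cauchy–Schwarz inequality
$$|\langle x_1^*v(\bar fg)x_2\rangle|^2\le\langle x_1^*v(|f|^2)x_1\rangle\,\langle x_2^*v(|g|^2)x_2\rangle \tag{3.2}$$
and the bounds
$$\|v(f)\|\le\sup|f|,\qquad\|v(f)\|_2\le\|f\|_{L^2(\rho)},\qquad\|v(f)\|_1\le2\|f\|_{L^1(\rho)}. \tag{3.3}$$
The last two extend $v$ to unbounded functions.

The pair $(\lambda a,\lambda^2S)$ has the solution $\lambda^{-1}m(z/\lambda)$, and our assertions are invariant under this scaling. **In Sections 3–7 we therefore assume $c_1=2$.** Each result then holds for all flat pairs. In particular, it holds for $(a,\widehat S)$, where $\widehat S:=S-\langle\cdot\rangle$. Let $\widehat m$, $\widehat v$ and $\nu=\langle\widehat v\rangle$ belong to this pair, and write $\|\cdot\|_{p,\nu}$ for the norm of $L^p(\nu)$.

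We use the following theorem of Biane [6, Lemmas 2–4]. For any probability measure $\nu$ and any $t>0$, put
$$\beta(\zeta):=1-t\int|e_\zeta|^2d\nu,\qquad H(\zeta):=\zeta-t\int e_\zeta\,d\nu. \tag{3.4}$$
*Then $H$ is a homeomorphism from $\Omega:=\{\zeta\in\overline{\mathbb H}:\beta(\zeta)\ge0\}$ onto $\overline{\mathbb H}$.* Note that $\operatorname{Im}H(\zeta)=\beta(\zeta)\operatorname{Im}\zeta$. We take $t=1$ until Section 8.

*Proof of Proposition 2.2 (i).* For $z\in\mathbb H$ let $\zeta(z):=z+\langle m(z)\rangle$. Uniqueness gives $m(z)=\widehat m(\zeta(z))$, and hence $H(\zeta(z))=z$. Thus $\zeta(z)\in\Omega$, and $\zeta=H^{-1}$ extends continuously to $\overline{\mathbb H}$. We define
$$m(z):=\widehat v(e_{\zeta(z)}),\qquad h(z):=a-z-S[m(z)]=a-\zeta(z)-\widehat S[m(z)],\qquad z\in\overline{\mathbb H}.$$
On $\Omega$ we have $\|e_\zeta\|_{2,\nu}\le1$ and $e_\zeta-e_{\zeta'}=(\zeta-\zeta')e_\zeta e_{\zeta'}$. So (3.3) yields $\|m\|_2\le1$ and
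$$\|m(z)-m(z')\|_1+\|h(z)-h(z')\|\lesssim|\zeta(z)-\zeta(z')|. \tag{3.5}$$
The identities $hm=mh=1$ therefore persist on $\mathbb R$. By Stieltjes inversion, $\rho$ has the continuous density $\operatorname{Im}\zeta/\pi\le1/\pi$. ∎

For real $\tau$ we record that
$$\operatorname{Im}\zeta(\tau)=\pi\rho(\tau),\qquad\text{and}\qquad\beta(\zeta(\tau))=0\ \text{ if }\rho(\tau)>0. \tag{3.6}$$

**Lemma 3.1 (Gaps).** *If $\rho$ vanishes on an open interval, then $\zeta$ maps this interval increasingly onto a real interval $U$, with $\nu(U)=0$ and $\beta>0$ on $U$. Conversely, if $\beta\ge0$ on an open real interval $U$, then $\rho$ vanishes on the open interval $H(U)$.*

*Proof.* Off $\operatorname{supp}\rho$, the function $\zeta$ is real and $\zeta'\ge1$. For $u\in U$, the inequality $\beta(u)\ge0$ gives $\nu([u-r,u+r])\le r^2$ for all $r$. Covering by short intervals shows $\nu(U)=0$. Consequently $\beta=H'>0$ on $U$. The converse follows from (3.6). ∎

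## 4 The distribution of $|m|$

**Proposition 4.1 (Comparison of distributions).** *There is $C\sim1$ such that, for all $z\in\overline{\mathbb H}$ and $s>0$,*
$$C^{-1}\nu\big(|e_{\zeta(z)}|>Cs\big)\le\langle\mathbf 1(|m(z)|>s)\rangle\le C\,\nu\big(|e_{\zeta(z)}|>s/C\big).$$
*In particular, $\|m(z)\|_p\sim\|e_{\zeta(z)}\|_{p,\nu}$ for $1\le p\le\infty$.*

We deduce this from the following lemma.

**Lemma 4.2.** *Let $(a,S)$ be flat, $z_1\in\mathbb H$ and $\int|e_{z_1}|^2d\rho\le M$. Put*
$$F(r):=\rho(\{\tau:|\tau-z_1|<r\}),\qquad G(r):=\langle\mathbf 1(|m(z_1)|>1/r)\rangle.$$
*Then $G(r)\le CF(Cr)$ and $F(r)\le CG(Cr)$, where $C$ depends only on $c_1,c_2,M$.*

*Proof of Proposition 4.1.* For $z\in\mathbb H$, apply the lemma to $(a,\widehat S)$ with $z_1=\zeta(z)$ and $M=1$. By (3.5), the distribution of $|m(z)|^{-1}=|h(z)^*|$ is weakly continuous on $\overline{\mathbb H}$. The inequalities thus extend to real $z$ with a larger $C$. ∎

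*Proof of Lemma 4.2.* Write $m_1=m(z_1)$, $h_1=m_1^{-1}$, $W_1=W(z_1)/\operatorname{Im}z_1$ and $M'=1+c_2M$. By (3.1),
$$v(|e_{z_1}|^2)=m_1^*W_1m_1,\qquad W_1=1+S[m_1^*W_1m_1],\qquad1\le W_1\le M'. \tag{4.1}$$

*The bound on $G$.* Let $P=\mathbf 1(|h_1|<r)$, so that $\langle P\rangle=G(r)$, and let $J=\{\tau:|\tau-z_1|<2r\}$. In the identity $\langle P\rangle=\langle Pv(e_{z_1})h_1P\rangle$, the integral over $\mathbb R\setminus J$ contributes at most $\langle P\rangle/2$ in modulus. By (3.2) and (4.1),
$$\tfrac14\langle P\rangle^2\le|\langle Pv(\mathbf 1_Je_{z_1})h_1P\rangle|^2\le\rho(J)\langle PW_1P\rangle.$$
Hence $G(r)\le4M'F(2r)$.

*The bound on $F$.* We first construct a weight. Let $T_1[x]=S[m_1^*xm_1]$ and $T_1'[x]=m_1^*S[x]m_1$. Iterating (4.1) gives $\sum_{k\ge0}T_1^k[1]\le W_1$. For $x\ge0$ it follows that
$$\sum_{k\ge1}(T_1')^k[x]\le c_2\langle x\rangle\, m_1^*W_1m_1.$$
Thus $\sum_{k\ge0}\langle(T_1')^k[x]\rangle=\langle l_1x\rangle$ for some $l_1\in\mathcal A$ with $1\le l_1\le M'$, and
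$$\langle l_1m_1^*S[x]m_1\rangle=\langle l_1x\rangle-\langle x\rangle\le(1-1/M')\langle l_1x\rangle,\qquad x\ge0. \tag{4.2}$$

Next, put $\zeta_1=\zeta(z_1)$. Then $\|e_{\zeta_1}\|_{2,\nu}^2=\langle\operatorname{Im}m_1\rangle/\operatorname{Im}\zeta_1\le M/(1+M)$. For $\zeta=\zeta(z)$ we have
$$z-z_1=(\zeta-\zeta_1)\Big(1-\int e_\zeta e_{\zeta_1}d\nu\Big).$$
Cauchy–Schwarz and (3.5) give
$$\|h(z)-h_1\|\le C_1|z-z_1|,\qquad z\in\mathbb H, \tag{4.3}$$
with $C_1=C_1(c_2,M)$.

Now let $\varepsilon=1/(8C_1M')$ and $P=\mathbf 1(|m_1l_1^{1/2}|>\varepsilon/r)$. Consider $z=\tau+i\eta$ with $|\tau-z_1|<r$ and $0<\eta<r$. Put $X=W^{1/2}ml_1^{1/2}$, with $W$ and $m$ evaluated at $z$. Then
$$\|X\|_2^2=\langle l_1\operatorname{Im}m\rangle\ge\|W^{1/2}m\|_2^2.$$
The resolvent identity gives
$$X=XP+W^{1/2}m_1l_1^{1/2}(1-P)+W^{1/2}m\,(h_1-h)\,m_1l_1^{1/2}(1-P).$$
By (4.2), the second term has $L^2$-norm at most $(1-\frac1{2M'})\|X\|_2+(MM'\eta)^{1/2}$. By (4.3), the third has $L^2$-norm at most $2C_1\varepsilon\|X\|_2=\frac1{4M'}\|X\|_2$. Absorbing both, we obtain
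$$\langle\operatorname{Im}m\rangle\le\|X\|_2^2\le C\langle l_1^{1/2}Pl_1^{1/2}\operatorname{Im}m\rangle+C\eta.$$
The projection $P$ does not depend on $z$, and $\int_{\mathbb R}\operatorname{Im}m(\tau+i\eta)\,d\tau=\pi$. Integrating over $\tau$ and letting $\eta\downarrow0$ gives $F(r)\le CM'\langle P\rangle$.

Finally, multiplication by $l_1^{1/2}$ increases generalized singular numbers by at most the factor $\sqrt{M'}$ [9, Lemma 2.5]. Hence $\langle P\rangle\le G(r\sqrt{M'}/\varepsilon)$. ∎

## 5 Shape analysis at a zero

In this section and the next we fix a zero $\tau_0$ of $\rho$. By (3.6), $\zeta(\tau_0)$ is real. After adding a constant to $a$ we may assume $\zeta(\tau_0)=0$. Then $m_0=\widehat v(e_0)$ is self-adjoint. We write $h_0=m_0^{-1}$ and $\beta_0=\beta(0)$.

### 5.1 First order expansion

For $\omega\in\overline{\mathbb H}\setminus\{0\}$ let $\theta=\theta(\omega):=\zeta(\tau_0+\omega)$, and evaluate $m$ and $h$ at $\tau_0+\omega$. Define
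$$q:=\frac{m-m_0}\theta=\widehat v(e_0e_\theta),\qquad B:=\frac{h_0-h}\theta=1+\widehat S[q].$$
The resolvent identity and $\omega=H(\theta)-H(0)$ give
$$q=mBm_0=m_0Bm,\qquad\omega=\theta\Big(1-\int e_0e_\theta\,d\nu\Big). \tag{5.1}$$

As $\omega\to0$, we have $e_0e_\theta\to e_0^2$ in $L^1(\nu)$. Indeed, the convergence is uniform on $\{|x|\ge\delta\}$, and the complement contributes at most $2\|e_0\mathbf 1_{|x|<\delta}\|_{2,\nu}$. Therefore
$$q\to q_0:=\widehat v(e_0^2)\ \text{ in }L^1,\qquad B\to B_0:=1+\widehat S[q_0]\ \text{ in norm},\qquad\omega/\theta\to\beta_0. \tag{5.2}$$
Passing to the limit in $hqh_0=B$ gives $q_0=m_0B_0m_0$. Since $\langle q_0\rangle=1-\beta_0$, we conclude that
$$T[B_0]=B_0-\beta_0,\qquad1\le B_0\lesssim1. \tag{5.3}$$

*Proof of Proposition 2.2 (ii) and (iii).* The map $T$ preserves positivity. By (5.3), its spectral radius is less than one if $\beta_0>0$, and equal to one if $\beta_0=0$. By monotone convergence,
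$$\int\frac{\rho(\tau)\,d\tau}{(\tau-\tau_0)^2}=\lim_{\eta\downarrow0}\frac{\operatorname{Im}\theta(i\eta)}\eta-1=\lim_{\eta\downarrow0}\frac1{\beta(\theta(i\eta))}-1.$$
If $\beta_0>0$, this is finite by (5.2). If $\beta_0=0$, it is infinite, because then
$$\|e_\theta-e_0\|_{2,\nu}^2\le2-2\operatorname{Re}\int e_0e_\theta\,d\nu\to0. \tag{5.4}$$

In the subcritical case $b=(1-T)^{-1}[1]=B_0/\beta_0$. The map $T'[x]=m_0S[x]m_0$ on $L^1$ satisfies $(T')^k[x]=m_0T^{k-1}[S[x]]m_0$, so its spectral radius is also less than one. The unique $l$ is given by $\langle lx\rangle=\sum_{k\ge0}\langle(T')^k[x]\rangle$, and $l\ge1$.

In the critical case $b=B_0$ is a solution, and we use Doeblin's argument. Let $\phi(x)=\langle m_0xm_0\rangle$ and $\varepsilon=1/\|b\|$. The map $T-\varepsilon\phi(\cdot)b$ preserves positivity and sends $b$ to $(1-\varepsilon)b$. If $\alpha b\le x\le\alpha'b$, then $T[x]$ therefore satisfies the same bounds with $[\alpha,\alpha']$ replaced by a subinterval of length $(1-\varepsilon)(\alpha'-\alpha)$. Hence $T^k[x]\to\ell(x)b/\ell(b)$ for a state $\ell$.

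It follows that the fixed points of $T$ are the multiples of $b$, and that its invariant functionals are the multiples of $\ell$. The equations for $l$ force $\langle lm_0xm_0\rangle=\ell(x)$, and thus
$$\langle lx\rangle=\ell(S[x]),\qquad x\in L^1. \tag{5.5}$$
Conversely, (5.5) defines a solution with $c_1\le l\le c_2$. ∎

### 5.2 Subcritical zeros

*Proof of Theorem 2.5 (i).* The expansion of $m$ follows from (5.2). So does
$$\widetilde m(\omega):=b^{1/2}m(\tau_0+\omega)b^{1/2}=(y-\omega+E)^{-1},\qquad\|E\|=o(|\omega|). \tag{5.6}$$
Put $v_r(f):=b^{1/2}v\big(f((\cdot-\tau_0)/r)\big)b^{1/2}$. For fixed $w\in\mathbb H$ we have $v_r(e_w)=r\widetilde m(rw)$. Hence (5.6) gives
$$\|v_r(f)-f(y/r)\|\to0\qquad\text{as }r\downarrow0 \tag{5.7}$$
for $f=e_w$ and $f=e_{\bar w}$. These functions span a dense subspace of $C_0(\mathbb R)$, so (5.7) holds for $f=\varphi$.

It remains to make the error small relative to $\mu(rU)$. Let $P=\mathbf 1_{rU}(y)$ and $\widetilde l=b^{-1/2}lb^{-1/2}$. Then $\langle P\rangle\asymp\mu(rU)\to0$. The following estimates are uniform in $\omega=x+i\eta$ with $x/r\in\operatorname{supp}\varphi$ and $0<\eta<r$.

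Let $R=(y-\omega)^{-1}(1-P)$. The spectral theorem gives
$$\|R\|=O(1/r),\qquad |R-y^{-1}|\le C|y|^{-1}\min\{1,r/|y|\}.$$
Since $y^{-1}\in L^2$, we get $\|R-y^{-1}\|_2\to0$. Put
$$X=W^{1/2}b^{-1/2}\widetilde m,\qquad X_0=W^{1/2}b^{-1/2}y^{-1}=W^{1/2}m_0b^{1/2},\qquad d^2=\eta+\langle\operatorname{Im}m\rangle.$$
Then $X^*X=\operatorname{Im}\widetilde m$, and $\|W\|^{1/2}+\|X\|_2+\|X_0\|_2=O(d)$. By (5.6), $\widetilde m(1-P)=R-\widetilde mER$. Therefore
$$X=XP+X_0+o(d)\qquad\text{in }L^2.$$

We insert this into $\langle l\operatorname{Im}m\rangle=\langle\widetilde lX^*X\rangle$. The cross term satisfies
$$|\langle\widetilde lPX^*X_0\rangle|\le\|X\|_2\|W\|^{1/2}\|m_0b^{1/2}\widetilde lP\|_2=o(d^2),$$
because $m_0\in L^2$ and $\langle P\rangle\to0$. The equation for $l$ gives
$$\langle\widetilde lX_0^*X_0\rangle=\langle lm_0Wm_0\rangle=\langle(l-1)\operatorname{Im}m\rangle+O(\eta).$$
We arrive at
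$$(1+o(1))\langle\operatorname{Im}m\rangle=\langle P\widetilde lP\operatorname{Im}\widetilde m\rangle+O(\eta).$$
Integrate against $\varphi(x/r)\,dx/\pi$, let $\eta\downarrow0$, and apply (5.7). This yields
$$(1+o(1))\int\varphi(x/r)\rho(\tau_0+x)\,dx=\langle P\widetilde lP\,v_r(\varphi)\rangle=\langle\widetilde l\varphi(y/r)\rangle+o(1)\langle P\rangle.$$
Since $\langle\widetilde l\varphi(y/r)\rangle=\int\varphi(x/r)\mu(dx)=O(\mu(rU))$, this proves (2.3). ∎

### 5.3 Critical zeros

By a *Pick function* we mean a holomorphic map $\Gamma:\mathbb H\to\overline{\mathbb H}\setminus\{0\}$. The Schwarz–Pick lemma gives
$$\big|\log|\Gamma(\theta)|-\log|\Gamma(\theta')|\big|\le d_{\mathbb H}(\theta,\theta'), \tag{5.8}$$
where $d_{\mathbb H}$ is the hyperbolic distance. The next lemma is proved in Appendix A.

**Lemma 5.1 (Shape equation).** *(a) For a Pick function $\Gamma$ and $\omega\in\mathbb H$, the equation $\omega+\theta^2\Gamma(\theta)=0$ has exactly one solution $\Theta_\Gamma(\omega)\in\mathbb H$. It satisfies*
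$$0\le\arg\Theta_\Gamma(\omega)-\tfrac12\arg\omega\le\pi/2.$$
*It extends continuously to $\overline{\mathbb H}$, and vanishes precisely at $\omega=0$.*

*(b) If $\Gamma_1(is)/\Gamma_2(is)\to1$ as $s\downarrow0$, then $\Theta_{\Gamma_1}(\omega)/\Theta_{\Gamma_2}(\omega)\to1$ as $\omega\to0$ in $\overline{\mathbb H}$.*

*Proof of Theorem 2.5 (ii).* Here $\beta_0=0$, $b=B_0$ and $v_0=q_0$. The assertion on $\operatorname{Im}m=\operatorname{Im}\theta\cdot\widehat v(|e_\theta|^2)$ follows from (3.6) and (5.4).

By (5.1),
$$\omega+\theta^2\Gamma_\nu(\theta)=0,\qquad\Gamma_\nu(\theta):=\int e_0^2e_\theta\,d\nu. \tag{5.9}$$
Thus $\theta(\omega)=\Theta_{\Gamma_\nu}(\omega)$. In view of (5.2) and Lemma 5.1 (b), it suffices to compare $\Gamma_\nu$ with the function $\Gamma$ of (2.4) on the imaginary axis.

We have $h_0-h=\omega+S[m-m_0]$. Using (5.1) twice, this becomes
$$\theta B=\omega+\theta T[B]+\theta^2S[m_0BmBm_0].$$
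We apply $\ell$ and use (5.5). This gives the first of the formulas
$$\Gamma_\nu(\theta)=\langle l\,m_0BmBm_0\rangle,\qquad\Gamma(\theta)=\langle l\,m_0b\,n\,bm_0\rangle,\qquad n:=(h_0-\theta b)^{-1}.$$
The second follows from the definition of $\mu$.

Take $\theta=is$ with $s>0$, which lies in $\Omega$. Put
$$K=\int e_0^2|e_{is}|^2d\nu,\qquad A=\int e_0^2|e_{is}|\,d\nu,\qquad Y=\|m_0bn\|_2.$$
By (3.3) and $\operatorname{Im}n=s\,nbn^*$,
$$\|q\|_2\le K^{1/2},\quad\|B-b\|\lesssim sA,\quad\operatorname{Im}\Gamma_\nu(is)=sK,\quad\operatorname{Im}\Gamma(is)\sim sY^2,\quad sY\lesssim1.$$
Since $m-n=is\,n(B-b)m$, we have
$$m_0BmBm_0-m_0bnbm_0=m_0(B-b)q+is\,m_0bn(B-b)q+m_0bn(B-b)m_0.$$
Hölder's inequality now yields
$$|\Gamma_\nu(is)-\Gamma(is)|\lesssim sA(K^{1/2}+Y)\lesssim\frac A{K^{1/2}}\big(\operatorname{Im}\Gamma_\nu(is)+\operatorname{Im}\Gamma(is)\big). \tag{5.10}$$

*Case 1: $m_0\notin L^4$.* By Proposition 4.1, $K\to\infty$ as $s\downarrow0$. For every $\delta>0$,
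$$A\le\|e_0\mathbf 1_{|x|<\delta}\|_{2,\nu}K^{1/2}+\delta^{-3}.$$
Thus $A/K^{1/2}\to0$. By (5.10), $\Gamma_\nu(is)/\Gamma(is)\to1$, and the theorem holds with $\kappa=1$.

*Case 2: $m_0\in L^4$.* By Proposition 4.1 and dominated convergence,
$$\Gamma_\nu(is)=\int e_0^3\,d\nu+i\psi_\nu s+o(s),\qquad\Gamma(is)=\sigma+i\psi s+o(s),$$
where $\psi_\nu=\int e_0^4\,d\nu$ and $\psi=\int e_0^4\,d\mu$ lie in $(0,\infty)$. The constant terms agree by (5.10), because $A\le K^{1/2}$. If $\sigma\ne0$, the ratio again tends to one.

If $\sigma=0$, put $\kappa=(\psi/\psi_\nu)^{1/3}$ and compare $\Gamma_\nu$ with $\kappa^{-2}\Gamma(\cdot/\kappa)$. Their ratio tends to one, and the shape equation of the latter is solved by $\kappa\Theta_\Gamma$. In this case $\tau_0$ is a cusp, by (5.13) below. ∎

The two cases also show that, at a critical zero,
$$\sigma=\int e_0^3\,d\nu\qquad\text{whenever }m_0\in L^3. \tag{5.11}$$
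Comparing $\Gamma_\nu$ with the Pick functions $\sigma$ and $\psi_\nu\theta$ in Lemma 5.1 (b), we obtain
$$\theta(\omega)=i(\omega/\sigma)^{1/2}(1+o(1))\qquad\text{if }m_0\in L^3,\ \sigma>0, \tag{5.12}$$
$$\theta(\omega)=e^{i\pi/3}(\omega/\psi_\nu)^{1/3}(1+o(1))\qquad\text{if }m_0\in L^4,\ \sigma=0, \tag{5.13}$$
where $\arg\omega\in[0,\pi]$.

At every critical zero, $\arg\theta(i\eta)\in[\pi/4,3\pi/4]$. With $s=|\theta(i\eta)|$, (5.8) and (5.9) therefore give
$$\eta+\langle\operatorname{Im}m(\tau_0+i\eta)\rangle\asymp s,\qquad\eta\asymp s^2|\Gamma_\nu(is)|. \tag{5.14}$$
By continuity, $s$ takes all small positive values as $\eta\downarrow0$.

*Proof of Corollary 2.6.* In the subcritical case $\mu((-r,r))\asymp r^p$, and (2.3) gives the claim.

In the critical case, Proposition 4.1 gives $\nu((-r,r))\asymp r^p$. We first show
$$s^2|\Gamma_\nu(is)|\asymp s^{1/\gamma}. \tag{5.15}$$
This follows from dominated convergence and (5.11) if $p>4$, or if $p>3$ and $\sigma\ne0$. In the other cases, $\operatorname{Im}\Gamma_\nu(is)\ge\nu((-s,s))/(2s^3)$ gives the lower bound. For the upper bound, $|\Gamma_\nu(is)|$ is at most $\int e_0^2|e_{is}|\,d\nu$ if $p<3$, and at most $s\int|e_0|^3|e_{is}|\,d\nu$ if $3<p<4$ and $\sigma=0$. Dyadic summation bounds each by $O(s^{p-3})$.

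Since $\gamma<1$, (5.14) and (5.15) give $\langle\operatorname{Im}m(\tau_0+i\eta)\rangle\asymp\eta^\gamma$. Let $F(r)=\rho((\tau_0-r,\tau_0+r))$. Then
$$F(r)\le2r\langle\operatorname{Im}m(\tau_0+ir)\rangle=O(r^{1+\gamma}).$$
Splitting the Poisson integral at distance $N\eta$ gives $c\eta^\gamma\le F(N\eta)/\eta+CN^{\gamma-1}\eta^\gamma$. A large fixed $N$ yields the lower bound on $F$. ∎

## 6 Edges and cusps – Proof of Theorem 2.3

We use Proposition 4.1 throughout to pass between $\|m\|_p$ and $\|e_\theta\|_{p,\nu}$.

**Each of the six conditions implies criticality.** For (E1) and (C1) this follows from Proposition 2.2 (ii). Under (E2) or (C2), choose real $\omega_n\to0$ with $\rho(\tau_0+\omega_n)>0$. By (3.6), the functions $|e_{\theta(\omega_n)}|^2$ have $\nu$-integral one. They are bounded in $L^{3/2}(\nu)$ and converge almost everywhere to $e_0^2$. Hence $\beta_0=0$.

*Proof of (i).* Suppose that $e_0\in L^3(\nu)$ and $\nu((-\varepsilon,0))=0$. Then dominated convergence and (5.11) show that
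$$\beta\text{ is concave and }C^1\text{ on }(-\varepsilon,0],\qquad\beta(0)=0,\qquad\beta'(0)=-2\sigma. \tag{6.1}$$

*Each of (E1) and (E2) implies (E3).* By Lemma 3.1, there is $\varepsilon>0$ such that $\nu((-\varepsilon,0))=0$ and $\beta>0$ on $(-\varepsilon,0)$. Thus $m_0=\widehat v(e_0)\ge-1/\varepsilon$.

Under (E2), $m_0\in L^3$ by assumption. Under (E1), we have $\langle\operatorname{Im}m(\tau_0+i\eta)\rangle\ge c\sqrt\eta$. By (5.14),
$$\operatorname{Re}\Gamma_\nu(is)=\int\frac{\nu(dx)}{x(x^2+s^2)}$$
stays bounded as $s\downarrow0$. The contribution of $x\le-\varepsilon$ is bounded, so monotone convergence gives $e_0\in L^3(\nu)$.

In both cases, (6.1) gives $0<\beta(u)\le2\sigma|u|$ on $(-\varepsilon,0)$. Hence $\sigma>0$.

*(E3) implies (E1) and (E2).* Since $\int e_0^2\,d\nu<\infty$, the origin is a subcritical zero for the pair $(a,\widehat S)$. The boundary value there is $\widehat v(e_0)=m_0$. As $m_0$ is bounded from below, the measure associated with this zero in Theorem 2.5 vanishes on a left neighbourhood of the origin.

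Apply (2.3) to $(a,\widehat S)$ with $U=(-2,0)$ and $\varphi(-1)>0$. Its right-hand side vanishes for all small $r$. Therefore $\nu((-\varepsilon,0))=0$ for some $\varepsilon>0$.

By (6.1), $\beta>0$ on a left neighbourhood of the origin. By Lemma 3.1, $\tau_0$ is the right endpoint of a gap. Now (5.12) and (3.6) give (E1), with the stated constant. Moreover, $\arg\theta\ge\pi/4$ for small $\omega$, so $|e_\theta|\le2|e_0|$ on $\operatorname{supp}\nu$. This proves (E2). ∎

*Proof of (ii).* *(C3) implies (C1) and (C2).* Both follow from (5.13), which also gives $|e_\theta|\le2|e_0|$ for small $\omega$.

*(C1) implies (C3).* We have $\langle\operatorname{Im}m(\tau_0+i\eta)\rangle\ge c\eta^{1/3}$. By (5.14), $\Gamma_\nu(is)=O(s)$. The imaginary part of this bound and monotone convergence give $e_0\in L^4(\nu)$. Then $\sigma=\lim_{s\downarrow0}\Gamma_\nu(is)=0$.

*(C2) implies (C3).* By reflection, it suffices to exclude $\sigma>0$. Suppose $\sigma>0$, and choose $\omega_n\uparrow0$ with $\rho(\tau_0+\omega_n)>0$. For $\theta=\theta(\omega_n)$, (3.6) and $e_\theta=e_0+\theta e_0e_\theta$ give
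$$0=\int(|e_\theta|^2-e_0^2)\,d\nu=2\operatorname{Re}\big(\theta\,\Gamma_\nu(\theta)\big)+|\theta|^2\int e_0^2|e_\theta|^2d\nu.$$
The last integral is bounded by (C2). By (5.12) and (5.9), $\theta/|\theta|\to-1$ and $\Gamma_\nu(\theta)\to\sigma$. Dividing by $|\theta|$ and taking the limit gives $\sigma=0$, a contradiction. ∎

*Proof of (iii).* Proposition 4.1 with $p=\infty$ shows $0\notin\operatorname{supp}\nu$. Hence $\widehat m$ and $\Gamma_\nu$ are analytic near the origin, and $m(\tau_0+\omega)=\widehat m(\theta(\omega))$ is locally bounded in norm. By (i) and (ii), $\tau_0$ is an edge or a cusp.

Equation (5.9) reads $-\omega=\sigma\theta^2+\psi_\nu\theta^3+\cdots$. Inverting it shows that $\theta$ is analytic in $\omega^{1/2}$ if $\sigma\ne0$, and in $\omega^{1/3}$ if $\sigma=0$. The expansion of $\operatorname{Im}m$ follows from $\widehat m(\theta)=m_0+\theta v_0+O(|\theta|^2)$. ∎

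## 7 Counting singularities – Proof of Theorem 2.4

Choose $D\sim1$ such that $[-D,D]$ contains $\operatorname{supp}\nu$ and the images under $\zeta$ of all cusps and bounded gaps. The density of $\nu$ is $\lesssim1$ by Section 3. We can therefore cover $[-D,D]$ by $\lesssim1$ closed subintervals $J$ with $\nu(J)\le1/2$.

Fix such a $J$. Let $w$ be a finite positive measure on $J$ whose support is $\nu$-null. Write $|w|$ for its mass, and put
$$R(x)=\int\frac{w(du)}{x-u}.$$
The function $-(R^3)'=3R^2\int e_u^2\,w(du)$ is nonnegative on $\mathbb R\setminus\operatorname{supp}w$. On $[-D,D]\setminus J$ it is at least $3|w|^3/(2D)^4$. Hence
$$|w|^3\lesssim-\int(R^3)'\,d\nu. \tag{7.1}$$

**Cusps.** Let $u_j\in J$ be the images of finitely many cusps. By (C3) and (5.11),
$$\int e_{u_j}^2d\nu=1,\qquad\int e_{u_j}^3d\nu=0,\qquad K_j:=\int e_{u_j}^4d\nu<\infty.$$
Take $w=\sum_jw_j\delta_{u_j}$ with $w_j=K_j^{-1/2}$. In the partial fraction expansion
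$$R^3=\sum_j\big(w_j^3e_{u_j}^3+\alpha_je_{u_j}^2+\alpha_j'e_{u_j}\big)$$
we have $\sum_j\alpha_j'=0$, since $R^3=O(|x|^{-3})$ at infinity. The right-hand side of (7.1) thus equals $3\sum_jw_j^3K_j=3|w|$. Hence $|w|\lesssim1$. With Proposition 4.1, this bounds the first sum in (2.2).

**Gaps.** Let $\mathcal U$ be the union of the images of the bounded gaps. Let $w$ have a smooth density with compact support in $\mathcal U\cap J$, again denoted by $w$, such that $0\le w\le\beta^{-1/2}$.

We have $R(u+i0)=g(u)-i\pi w(u)$ with $g$ real. The Plemelj formula gives
$$R(x)^3=\int\frac{f(u)}{x-u}\,du,\qquad f=3g^2w-\pi^2w^3.$$
The decay of $R^3$ implies $\int f=0$, a classical identity for the Hilbert transform. Since $\beta>0$ on $\mathcal U$,
$$-\int(R^3)'\,d\nu=\int f(1-\beta)\,du=-\int f\beta\,du\le\pi^2\int w^3\beta\,du\le\pi^2|w|.$$
So $|w|\lesssim1$ by (7.1). Taking the supremum over $w$ and summing over $J$, we obtain
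$$\int_{\mathcal U}\beta(u)^{-1/2}du\lesssim1. \tag{7.2}$$

Let $(u_-,u_+)$ be the image of a gap with critical endpoints. We may assume $K:=\max_\pm\int e_{u_\pm}^4d\nu<\infty$, since otherwise the gap does not contribute to (2.2). For $u\in(u_-,u_+)$ we have $|e_u|\le\max_\pm|e_{u_\pm}|$ on $\operatorname{supp}\nu$. Thus $\beta$ is continuous on $[u_-,u_+]$, vanishes at both ends, and satisfies $-\beta''\le12K$. It follows that
$$\beta(u)\le6K(u-u_-)(u_+-u),\qquad\int_{u_-}^{u_+}\beta^{-1/2}du\ge\frac\pi{\sqrt{6K}}.$$
Together with (7.2) and Proposition 4.1, this bounds the second sum in (2.2).

Finally, if $\Lambda<\infty$, Theorem 2.3 shows that all zeros in $I\cap\operatorname{supp}\rho$ are edges or cusps. Each cusp in $I$, and each gap with both endpoints in $I$, contributes at least $\Lambda^{-2}$ to (2.2). At most two gaps have exactly one endpoint in $I$. This gives the bound $2+C\Lambda^2$. ∎

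## 8 Construction of the examples – Proof of Proposition 2.7

In (a)–(c) we take $S=t\langle\cdot\rangle$ and use (3.4) with the law of $a$ in place of $\nu$. As in Section 3, $\xi(z)=z+t\langle m(z)\rangle$ is the inverse of $H$, and
$$m(z)=(a-\xi(z))^{-1},\qquad\Omega=\{\xi\in\overline{\mathbb H}:t\langle|a-\xi|^{-2}\rangle\le1\},\qquad\pi t\rho(\tau)=\operatorname{Im}\xi(\tau).$$
A real $u\notin\operatorname{Spec}a$ with $\beta(u)>0$ is mapped by $H$ into a gap. Two such points are mapped into different gaps if an eigenvalue of $a$ lies between them, because eigenvalues do not belong to $\Omega$.

**(a)** Let $a$ have the density $\frac p2|x|^{p-1}$ on $[-1,1]$, and let $t\le1/\langle a^{-2}\rangle$. Then $H(0)$ is a zero with $m_0=a^{-1}$, and it is critical exactly when equality holds. The elements $b$ and $l$ are scalars, so $\sigma=0$ for $p>3$. Varying $p$ and $t$ gives all the stated exponents except $1/2$. The density $px^{p-1}$ on $[0,1]$, with $p>4$ and critical $t$, gives $1/2$.

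**(b)** Let $A\ge4$ be a large constant, and let $0<x_{k+1}\le x_k/A$. Choose $t$ and $a$ so that $t$ times the law of $a$ equals
$$Z^{-1}\sum_{k\ge1}A^kx_k^4(\delta_{x_k}+\delta_{-x_k}),\qquad Z=2\sum_{k\ge1}A^kx_k^2.$$
Then
$$-Z\beta(\xi)=\sum_jA^jx_j^2\,\Phi(\xi/x_j),\qquad\Phi(w)=|1-w|^{-2}+|1+w|^{-2}-2.$$
We have $\Phi\ge-2$ everywhere, and $|\Phi(w)|\le C|w|^2$ for $|w|\le1/2$.

Let $|\xi|\le2x_k$, and measure the terms of the sum in units of $A^kx_k^2$. For large $A$, the terms with $j<k$ contribute at most $1/2$ in modulus. Those with $j>k$ contribute at least $-1$.

At $\xi=2x_k$, the term $j=k$ equals $-8/9$ and all later terms are negative. Hence $\beta(2x_k)>0$. The points $H(2x_k)$ lie in distinct gaps and converge to $H(0)$. This limit is therefore a zero in the support which is neither an edge nor a cusp.

If $|\xi\mp x_k|\le x_k/3$, the term $j=k$ is at least $7$, so $\xi\notin\Omega$. Consequently $|m(z)|\le3|a|^{-1}$ for all $z$, and
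$$\langle\Psi(|m(z)|)\rangle\le\frac2{tZ}\sum_kA^kx_k^4\,\Psi(3/x_k).$$
The sum is finite if $x_k$ decreases fast enough.

**(c)** Let $t=1$. Let $a$ have the simple eigenvalues $1/N,2/N,\dots,1$, with all other eigenvalues equal to $-3$. At $u=(k+\frac12)/N$, $0\le k\le N$,
$$\langle(a-u)^{-2}\rangle\le\frac19+\frac1{16}\sum_{j\in\mathbb Z}(j+\tfrac12)^{-2}=\frac19+\frac{\pi^2}{16}<1.$$
This gives $N+1$ distinct gaps. Since $\|m\|_2\le1$, we have $\|m\|_4^2\le\sqrt n=4N$.

**(d)** On $\mathbb C^2$, take $S=\mathrm{Id}$ and $a=(-2,2)$. The upper bound in (2.1) holds. The density consists of two semicircles touching at the origin, which is neither an edge nor a cusp.

On $L^\infty[0,1]$, take $a(x)=x$ and $S=\mathrm{Id}+t\langle\cdot\rangle$. The lower bound in (2.1) holds. Let $\nu$ be the classical convolution of the uniform law on $[0,1]$ with the semicircle law, and let $\xi=H^{-1}$ as in (3.4). Then $m(z)=m_{\rm sc}(\xi(z)-a)$ is norm-continuous, where $m_{\rm sc}$ is the Stieltjes transform of the semicircle law.

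The density of $\nu$ vanishes like $(x+2)^{3/2}$ at $-2$, so $\beta(-2)>0$ for small $t$. The zero $\tau_0=H(-2)$ lies in $\operatorname{supp}\rho$ by the proof of Lemma 3.1. As in (5.2), $|\xi(z)+2|=O(|z-\tau_0|)$. Hence $\int\rho(\tau)(\tau-\tau_0)^{-2}d\tau<\infty$, which excludes an edge and a cusp. ∎

## Appendix A. The shape equation

*Proof of Lemma 5.1.* **Existence and uniqueness.** Let $\alpha=\arg\omega\in(0,\pi)$. For $\theta\in\mathbb H$, the equation is equivalent to
$$\theta=\omega^{1/2}\,(-1/\Gamma(\theta))^{1/2},$$
where both roots have argument in $[0,\pi/2]$. The hyperbolic derivative of $w\mapsto\omega^{1/2}w^{1/2}$ at $\arg w=\vartheta$ is
$$\frac{\sin\vartheta}{2\sin\frac{\alpha+\vartheta}2}\le\frac{\sin\vartheta}{\sin\vartheta+\sin\alpha}\le\frac1{1+\sin\alpha}.$$
By the Schwarz–Pick lemma, the right-hand side of the fixed point equation is a strict contraction of $\mathbb H$. This gives a unique solution and the bound on its argument. The solution depends continuously on $\omega\in\mathbb H$, and on $\Gamma$ under pointwise convergence.

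**A claim.** *Let $\Gamma_n$ be Pick functions, and let $E_n\subset\mathbb H$ be compact curves whose spherical diameters are bounded from below. If $\theta^2\Gamma_n(\theta)+\omega_0\to0$ uniformly on $E_n$, then $\omega_0=0$ and $\Gamma_n\to0$ pointwise.*

This is a variant of Koebe's lemma. The holomorphic functions
$$f_n(\theta)=\frac{\theta^2\Gamma_n(\theta)+\omega_0}{(\theta+i)^2(\Gamma_n(\theta)+i)}$$
are bounded by $1+|\omega_0|$ on $\mathbb H$, and tend to zero uniformly on $E_n$. A continuum in the closed unit disc has harmonic measure at the centre at least that of a boundary arc of the same diameter [10]. After a Möbius transformation, the two-constants theorem therefore gives $f_n(\theta)\to0$ for every $\theta\in\mathbb H$. Hence $\Gamma_n(\theta)\to-\omega_0/\theta^2$. This limit has nonnegative imaginary part throughout $\mathbb H$ only if $\omega_0=0$. The claim follows.

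**Boundary values.** Suppose that $\Gamma_n$ converges pointwise to a Pick function $\Gamma$, and that $\omega_n,\omega_n'\in\mathbb H$ both tend to $\omega_0\in\overline{\mathbb H}$. Apply the claim to the images of the segments $[\omega_n,\omega_n']$ under $\Theta_{\Gamma_n}$. It shows that the spherical distance between $\Theta_{\Gamma_n}(\omega_n)$ and $\Theta_{\Gamma_n}(\omega_n')$ tends to zero.

Taking $\Gamma_n=\Gamma$ gives a spherically continuous extension of $\Theta_\Gamma$ to $\overline{\mathbb H}$. For general $\Gamma_n$, let $\omega_n'\to\omega_0$ slowly and use the convergence inside $\mathbb H$. This gives
$$\Theta_{\Gamma_n}(\omega_n)\to\Theta_\Gamma(\omega_0)\qquad\text{whenever }\omega_n\to\omega_0\text{ in }\overline{\mathbb H}. \tag{A.1}$$

Suppose that $\Theta_\Gamma(\omega_0)$ equals $0$ or $\infty$. As $\eta\downarrow0$, the curve $\Theta_\Gamma(\omega_0+i\eta)$ then crosses annuli $s_n\le|\theta|\le2s_n$, with $s_n\to0$ or $s_n\to\infty$, respectively. Apply the claim to $s_n^2\Gamma(s_n\,\cdot)$ and the rescaled crossings. It gives $\omega_0=0$ and $s_n^2\Gamma(is_n)\to0$. By (5.8), $|\Gamma(is)|\ge c/s$ for $s\ge1$, so $s_n\to\infty$ is impossible. Thus $\Theta_\Gamma$ is finite everywhere, and nonzero for $\omega\ne0$.

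If $\Theta_\Gamma(0)$ were nonzero, it would lie in $\mathbb H$ by the bound on the argument along $\omega=i\eta$. It would then be a zero of $\Gamma$, which is impossible. This proves (a).

**Proof of (b).** Let $\omega_n\to0$ in $\overline{\mathbb H}\setminus\{0\}$, and put $r_n=|\omega_n|$. By (5.8), $s^2|\Gamma_1(is)|\to0$ as $s\downarrow0$. We can therefore choose $s_n\to0$ with $s_n^2|\Gamma_1(is_n)|=r_n$. Put
$$\Gamma_{j,n}(\theta)=r_n^{-1}s_n^2\,\Gamma_j(s_n\theta),\qquad j=1,2.$$
Both families are locally bounded, by (5.8). Along a subsequence they converge to Pick functions, and $\omega_n/r_n\to w_0$ with $|w_0|=1$. The two limits agree on the imaginary axis, so they equal a single function $\Gamma_\infty$. By (A.1),
$$s_n^{-1}\Theta_{\Gamma_j}(\omega_n)=\Theta_{\Gamma_{j,n}}(\omega_n/r_n)\to\Theta_{\Gamma_\infty}(w_0)\ne0,\qquad j=1,2.$$
Every sequence thus has a subsequence along which the ratio tends to one. ∎
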